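# Preheating beyond the preheating time: analytic solution of the back-reaction stage

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the preheating dynamics of the large-$N$ $O(N)$ model at weak coupling $g$ through the stage in which the back-reaction is as large as the tree-level terms. The back-reaction is resummed by a Fredholm determinant of Lamé functions. It sets in as a train of pulses, whose times we compute, and the zero mode recovers its full amplitude between them. The unstable band then splits in two. For times proportional to $\ln(1/g)$ we give the band edges, the effective mass, the zero mode and the spectrum of fluctuations by quadratures, with no fitted constants. The formulas for the mass and the squared zero mode include the phases and have error $O(1/\ln(1/g))$. They imply that, for unbroken symmetry, the zero mode relaxes as $\tau^{-1/4}$. They also identify a logarithmic phase coefficient, previously fitted as $0.16\ln(1/g)$, as $\ln(1/g)/2\pi$.

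## I. Introduction

An oscillating homogeneous scalar field amplifies quantum fluctuations exponentially. This process, preheating, is the first step in converting inflaton energy into matter [1,2]. The linear stage is well understood. The stage that follows is harder, because the fluctuations then change the oscillation that drives them.

Boyanovsky, de Vega, Holman and Salgado [2] studied this problem in the large-$N$ $O(N)$ model. They solved the linear stage with Lamé functions, found a single unstable band and estimated the preheating time. Their analytic solution ends at that time, and they integrated the later evolution numerically.

Here we continue the analytic solution through the back-reaction. Write $L=\ln(1/g)$. Our findings are the following.

1. A determinant built from the Lamé solutions gives the full evolution up to times that are a power of $1/g$ (Theorem 1).
2. The back-reaction begins with separated pulses at explicit times. The first of these fixes the preheating time, including its $\ln L$ term and its additive constant (Theorem 2).
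3. Afterwards the effective mass is an explicit, slowly modulated potential with two unstable bands. This is the main result (Theorem 3).

The closest earlier work is Ref. [3]. Its authors observed numerically two shrinking resonance bands and a $1/\tau$ tail in the effective mass. They fitted the constants of the tail and analyzed its effects by multiple time scales. References [4] found numerical laws for the final order parameter. Giachetti, Solfanelli and Defenu [5] identified the large-$N$ equations with a classical integrable system [6] and used its conserved quantities to describe the stationary state. To our knowledge, the time dependence through the nonlinear stage has not been derived in this literature.

Our tools come from elsewhere. They are the conserved generating function of Refs. [5,6], Gel'fand–Levitan theory [7], finite-gap potentials [8] and nonlinear steepest descent [9]. For the Korteweg–de Vries equation, determinants for solitons on an elliptic background appear in [10], an analogous pulse train in [11], and the steepest descent analysis of a soliton gas in [12].

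Section II sets up the equations and the resummation. Section III states the solution. Sections IV and V apply it to unbroken and broken symmetry and compare it with published numerical results. The proofs are in the Appendices.

## II. The large-$N$ equations at weak coupling

### A. Evolution equations

We use the dimensionless renormalized equations of [2], with a fixed momentum cutoff $\Lambda>1$:

$$\ddot\eta+\mathcal M^2\eta=0,\qquad \ddot\varphi_q+(q^2+\mathcal M^2)\varphi_q=0,\qquad \mathcal M^2=\epsilon+\eta^2+g\Sigma ,\tag{2.1}$$

$$Z\,[\mathcal M^2-\epsilon-\eta_0^2]=\eta^2-\eta_0^2+g\int_0^\Lambda q^2\Big(|\varphi_q|^2-\frac1{\Omega_q}\Big)dq,\qquad Z=1-\frac g2\ln\Lambda .\tag{2.2}$$

Here $\epsilon=1$ for unbroken and $\epsilon=-1$ for broken symmetry. The initial data are

$$\eta=\eta_0>0,\qquad \dot\eta=0,\qquad \varphi_q=\Omega_q^{-1/2},\qquad \dot\varphi_q=-i\Omega_q^{1/2},\qquad \Omega_q^2=q^2+\Omega_0^2,$$

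with any fixed $\Omega_0>0$. For $\epsilon+\eta_0^2>0$ this includes the instantaneous vacuum $\Omega_0^2=\epsilon+\eta_0^2$. For $\epsilon=-1$ and $\eta_0<1$, Ref. [2] changes the formula for $\Omega_q$ at the spinodal momentum, whereas we keep one formula for all $q$.

We let $g\to0$ with $\eta_0,\Omega_0,\Lambda$ fixed. Constants in $O(\cdot)$ and $\lesssim$ are independent of $g$.

### B. The Lamé background

Put $x=q^2$ and $h=\eta_0^2/2$. Let $e_0<e_1<e_2$ be the numbers $0,\ h,\ -\epsilon-h$ in increasing order. We assume that they are distinct and that $\Lambda^2>e_2$.

At $g=0$ the allowed set is $\mathcal E_0=[e_0,e_1]\cup[e_2,\infty)$ and the unstable band is $(e_1,e_2)$ [2]. With principal square roots, define

$$y_0(z)=\prod_{i=0}^2\sqrt{e_i-z},\qquad m_0(z)=\frac{h-z}{y_0(z)},\qquad k^2=\frac{e_2-e_1}{e_2-e_0},\qquad \omega=\frac{K(k)}{\sqrt{e_2-e_0}} .$$

Let $u=\tau/2\omega+u_0$, where $u_0=0$ if $h=e_2$ and $u_0=\frac12$ if $h=e_1$. Theta functions are normalized as in [2], so that $\vartheta_4$ has period one. The classical solution is

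$$\tfrac12\eta_{\rm cl}^2=e_2-(e_2-e_1)\,{\rm sn}^2(2Ku),\qquad \mathcal M^2_{\rm cl}=\epsilon+2x_*+2\partial_\tau^2\ln\vartheta_4(u),\tag{2.3}$$

where $x_*=e_0+(e_2-e_0)E(k)/K(k)$.

Parametrize the band by $x=e_2-(e_2-e_1)\,{\rm sn}^2(2Kv)$, with $0<v<\frac12$. The growth rate of a mode is

$$\kappa(x)=\frac{\vartheta_4'(v)}{2\omega\,\vartheta_4(v)}=\frac12\int_{e_1}^x\frac{x_*-x'}{|y_0(x')|}\,dx' .\tag{2.4}$$

It is largest at $x_*$. We write $v_*=v(x_*)$ and $B=2\kappa(x_*)$.

### C. Resummation of the back-reaction

On the band define, with $\Omega=\sqrt{x+\Omega_0^2}$,

$$r(x)=\frac{\pi\sqrt x}{8}\left[\frac{\Omega}{|x+\epsilon+h|}+\frac{x}{\Omega\,|x-h|}\right],\qquad w=\frac{|m_0|\,r}{\pi}.\tag{2.5}$$

Let $d\nu=g\,w\,dx$ on $J=[e_1+\sqrt g,\,e_2-\sqrt g]$. Let $c_0(z,\tau)$ solve $\ddot c_0+(z+\mathcal M_{\rm cl}^2)c_0=0$ with initial data $(1,0)$. The kernel

$$\mathcal K(x,x')=\int_0^\tau c_0(x,t)\,c_0(x',t)\,dt$$

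defines a positive operator on $L^2(\nu)$. Define $\mathcal M_1^2$ and $c_1$ by

$$\mathcal M_1^2=\mathcal M^2_{\rm cl}+2\partial_\tau^2\ln\det(1+\mathcal K),\qquad c_1(z,\tau)=c_0(z,\tau)-\int\mathcal K(z,x)\,c_1(x,\tau)\,d\nu(x).\tag{2.6}$$

**Theorem 1.** *Uniformly for $0\le\tau\le g^{-1/20}$,*

$$\mathcal M^2=\mathcal M_1^2+O(g^{1/10}),\qquad \eta=\eta_0\,c_1(0,\tau)+O(g^{1/20}).$$

*For $\tau\le SL$ with $S$ fixed, $J$ may be replaced by any sufficiently large fixed compact subinterval of the band.*

The exponents are not optimized. The proof is in Appendix A.

## III. Dynamics beyond the preheating time

### A. Onset of the back-reaction

For $n\ge1$ let $\tau_n$ be the solution near $L/B$ of

$$B\tau_n=L+\Big(n-\frac12\Big)\ln\frac{\tau_n}{\chi}+\ln\frac{\sqrt{2\pi}}{(n-1)!\;r(x_*)},\qquad \chi=\frac{\vartheta_1'(0)^2}{16\,\omega^2\,|y_0(x_*)|\,\vartheta_1(2v_*)^2}.\tag{3.1}$$

**Theorem 2.** *Fix $n\ge1$. Uniformly for $0\le\tau\le\frac12(\tau_n+\tau_{n+1})$,*

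$$\mathcal M^2=\epsilon+2x_*+2\partial_\tau^2\ln\sum_{j=0}^n e^{B\sum_{i=1}^j(\tau-\tau_i)}\,\vartheta_4(u-2jv_*)+O(L^{-1/2}).\tag{3.2}$$

*Within a bounded time of $\frac12(\tau_n+\tau_{n+1})$,*

$$\eta^2(\tau)=\eta_{\rm cl}^2(\tau-4n\omega v_*)+o(1),\qquad g\Sigma=o(1).$$

The back-reaction thus arrives in pulses of duration of order $1/B$, separated by about $(\ln L)/B$. Each pulse shifts the phase of the zero mode and then returns the energy to it. The centre $\tau_1$ of the first pulse is a sharp definition of the preheating time. It contains a term $(\ln L)/2B$ that the estimate in [2] lacks. The proof is in Appendix B.

### B. The nonlinear stage

For $\tau>L/B$ define $e_1<a<b<e_2$ by

$$\int_{e_1}^a\frac{\sqrt{(a-x)(b-x)}}{|y_0(x)|}\,dx=\frac L\tau=\int_b^{e_2}\frac{\sqrt{(x-a)(x-b)}}{|y_0(x)|}\,dx .\tag{3.3}$$

These equations have exactly one solution (Appendix C.1). The interval $[a,b]$ is born at $x_*$ when $\tau=L/B$, and it expands monotonically to fill the band.

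Set $y(z)=y_0(z)\sqrt{a-z}\,\sqrt{b-z}$ and

$$\mu_1(\theta)=a\cos^2\theta+e_1\sin^2\theta,\qquad \mu_2(\theta)=e_2\cos^2\theta+b\sin^2\theta,$$

$$d\varrho_1=\frac{2\,d\theta}{\sqrt{(\mu_1-e_0)(b-\mu_1)(e_2-\mu_1)}},\qquad d\varrho_2=\frac{2\,d\theta}{\sqrt{(\mu_2-e_0)(\mu_2-e_1)(\mu_2-a)}} .$$

Thus $d\varrho_j=|d\mu_j/y(\mu_j)|$ for increasing $\theta$. For a function $p$, put

$$\mathcal L[p]=\int_{\pi u_0}^{\theta_1}p(\mu_1)\,d\varrho_1-\int_{\pi u_0}^{\theta_2}p(\mu_2)\,d\varrho_2-\frac1\pi\int_a^b\frac{p(x)\,[L-\ln r(x)]}{|y(x)|}\,dx .$$

The two phases $\theta_1,\theta_2$ are defined by

$$\mathcal L[1]=0,\qquad \mathcal L[x]=-2\tau .\tag{3.4}$$

The first equation makes $\theta_2$ an increasing function of $\theta_1$. Along this curve $d\mathcal L[x]/d\varrho_1=\mu_1-\mu_2\le a-b<0$, so the solution exists and is unique. From now on $\mu_j$ means $\mu_j(\theta_j)$.

**Theorem 3.** *Fix $1/B<S_1<S_2$. Uniformly for $S_1L\le\tau\le S_2L$,*

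$$\mathcal M^2=-e_0+(a-e_1)\cos2\theta_1+(e_2-b)\cos2\theta_2+O(1/L),\tag{3.5}$$

$$\eta^2=\frac{2\mu_1\mu_2}{\sqrt{ab}}+O(1/L).\tag{3.6}$$

*The spectrum of fluctuations is*

$$g|\varphi_q|^2\simeq\frac{4\,(q^2-\mu_1)(\mu_2-q^2)}{\pi q^3\sqrt{(q^2-a)(b-q^2)}}\qquad(a<q^2<b),\tag{3.7}$$

*and zero elsewhere. This means that the difference of the two sides, integrated with $q^2dq$ against any continuous function, tends to zero.*

*The same statements hold if $a,b$ are evaluated at any time $\tau'$ with $|\tau-\tau'|$ bounded.*

The proof is in Appendix C. At fixed $a,b$, Eqs. (3.4) give

$$\dot\varrho_1=\dot\varrho_2=\frac{2}{\mu_2-\mu_1}.\tag{3.8}$$

These are Dubrovin's equations, and (3.5) is the trace formula of a two-gap potential [8]. The last sentence of the theorem therefore says that, on any bounded time interval, the modes see two unstable bands, $(e_1,a)$ and $(b,e_2)$. The modes between them have saturated, with occupation of order $1/g$. The edges $a,b$ do not depend on $\Omega_0$, and none of the formulas contains $\Lambda$.

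### C. Relaxation

Now let $\tau/L$ be large, the limit $g\to0$ being taken first. Put $M_j=\sqrt{e_j-e_0}$. Using $\int_0^\delta\sqrt{(\delta-x)/x}\,dx=\pi\delta/2$ in (3.3), we obtain

$$a-e_1=\frac{2M_1L}{\pi\tau}+O\Big(\frac{L^2}{\tau^2}\Big),\qquad e_2-b=\frac{2M_2L}{\pi\tau}+O\Big(\frac{L^2}{\tau^2}\Big).\tag{3.9}$$

Expanding (3.8) gives

$$\dot\theta_1=M_1+\frac{(a-e_1)(1+\cos2\theta_1)}{4M_1}-\frac{M_1(e_2-b)\cos2\theta_2}{2(e_2-e_1)}+O\Big(\frac{L^2}{\tau^2}\Big).$$

The expression for $\dot\theta_2$ is similar, with constant part $M_2-(e_2-b)/4M_2$. The cosines average to $O(L/\tau)$. Up to $O(L^2/\tau^2)$, the mean local frequencies are therefore

$$\langle\dot\theta_1\rangle=M_1+\frac{L}{2\pi\tau},\qquad \langle\dot\theta_2\rangle=M_2-\frac{L}{2\pi\tau}.\tag{3.10}$$

## IV. The unbroken symmetry case

### A. Analytic results

Here $(e_0,e_1,e_2)=(-1-h,0,h)$, so $M_1^2=1+\eta_0^2/2$ and $M_2^2=1+\eta_0^2$. In the regime of Sec. III C, Theorem 3 gives

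$$\mathcal M^2=1+\frac{\eta_0^2}2+\frac{2L}{\pi\tau}\big[M_1\cos2\theta_1+M_2\cos2\theta_2\big]+O\Big(\frac{L^2}{\tau^2}\Big),\tag{4.1}$$

$$\eta^2=2\eta_0\Big(\frac{M_1L}{\pi\tau}\Big)^{1/2}\cos^2\theta_1\,\Big[1+O\Big(\frac L\tau\Big)\Big].\tag{4.2}$$

The amplitude of the zero mode falls as $\tau^{-1/4}$. At weak coupling this exponent is the same for every initial amplitude.

### B. Comparison with published numerical results

Equations (4.1)–(4.7) of Ref. [3] fit the numerical solution by

$$\mathcal M^2=1+\frac{\eta_0^2}{2}+\frac{K_1}{\tau}\cos\Big[2M_1\tau+2a_2\ln\frac\tau{\tau_1}+\gamma_1\Big]+\frac{K_2}{\tau}\cos\Big[2M_2\tau+2b_2\ln\frac\tau{\tau_1}+\gamma_2\Big].$$

Our Eqs. (3.9), (3.10) and (4.1) have this form and determine its constants to leading order in $L$.

| Quantity | Numerical result of [3] | This work |
|---|---|---|
| $a_2$ | $0.16L+0.6$ | $L/2\pi=0.159\ldots L$ |
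| $b_2$ | $-0.16L+0.6$ | $-L/2\pi$ |
| $K_j$ | linear in $L$ | $2M_jL/\pi$ |
| width of lower band in $q^2$ | $K_1/\tau$ | $K_1/\tau$ |
| width of upper band in $q^2$ | $\sqrt2K_2/\tau$ | $K_2/\tau$ |

The last line disagrees by a factor $\sqrt2$. Equation (3.5) requires the width of each band to equal the amplitude of the corresponding oscillation. The additive constants $0.6$ are beyond the leading order.

## V. The broken symmetry case

For $\eta_0^2>2$ we have $(e_0,e_1,e_2)=(1-h,0,h)$. The results of Sec. IV A hold with $M_1^2=\eta_0^2/2-1$ and $M_2^2=\eta_0^2-1$, and $\mathcal M^2$ oscillates about $M_1^2$.

For $\eta_0^2<2$ and $\eta_0\ne1$, we have $e_0=0$ and $\{e_1,e_2\}=\{h,1-h\}$. By (3.5), the squared mass oscillates about zero throughout the nonlinear stage. Since $\mu_1\ge e_1$ and $\mu_2\ge b>a$, Eq. (3.6) gives $\eta^2\ge2e_1+O(1/L)$. The order parameter therefore stays away from zero, and the symmetry is not restored during this stage.

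For large $\tau/L$,

$$|\eta|=\big[\eta_0^2(2-\eta_0^2)\big]^{1/4}\left[1+\frac{L}{2\pi\tau}\Big(\frac{\cos2\theta_1}{\sqrt{e_1}}+\frac{\cos2\theta_2}{\sqrt{e_2}}\Big)+O\Big(\frac{L^2}{\tau^2}\Big)\right].\tag{5.1}$$

The first factor is the law fitted numerically in [4]. The second describes the approach to it.

## VI. Conclusions

At weak coupling the back-reaction stage is governed by the two equations (3.3) for the band edges and the two equations (3.4) for the phases. The linear solution of [2] passes into this stage through the pulses (3.2). The relaxation seen in [3,4] is its late part.

The scope of the results is as follows.

- They concern $N=\infty$ in Minkowski space with $\eta_0$ fixed. They do not cover the slow-roll regime in which $\eta_0$ is a power of $g$.
- The relaxation laws hold for $g\to0$ followed by $\tau/L\to\infty$. We have not studied $\tau\to\infty$ at fixed $g$.
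- Between the first pulses and the range of Theorem 3, the solution is given only by the determinant (2.6).
- The expansion parameter $1/L$ decreases slowly with $g$, and we have not computed the constants in the error terms.

## Appendix A: Reduction to the determinant

### 1. Conserved quantities

Equations (2.1) and (2.2) conserve

$$\dot\eta^2+g\int_0^\Lambda q^2\big(|\dot\varphi_q|^2+q^2|\varphi_q|^2\big)dq+\tfrac12Z\mathcal M^4 .$$

Hence the solution is global. The quantities $\mathcal M^2$, $\eta$, $\dot\eta$ and $g\int q^2(|\varphi_q|^2+|\dot\varphi_q|^2)dq$ are bounded uniformly in $\tau$ and in small $g$.

Following [5,6], define

$$A=Z-\frac{\eta^2}{2z}+\frac g2\int_0^\Lambda\frac{q^2|\varphi_q|^2}{q^2-z}\,dq,$$

$$C=Z(z+\mathcal M^2)-\frac{\eta^2}2-\frac{\dot\eta^2}{2z}+\frac g2\int_0^\Lambda q^2\Big[\frac{|\dot\varphi_q|^2}{q^2-z}-|\varphi_q|^2\Big]dq .$$

Differentiation gives

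$$\tfrac12\ddot A=C-(z+\mathcal M^2)A,\qquad \dot C=-(z+\mathcal M^2)\dot A .\tag{A1}$$

So $AC-\dot A^2/4$ is conserved. At $g=0$ it equals $-y_0^2/z^2$.

Let $c,s$ solve $\ddot f+(z+\mathcal M^2)f=0$ with data $(1,0)$ and $(0,1)$. Products of solutions satisfy (A1), and $\dot A(z,0)=0$. Therefore

$$A=A(z,0)c^2+C(z,0)s^2,\qquad C=A(z,0)\dot c^2+C(z,0)\dot s^2 .\tag{A2}$$

Take $z$ large and negative, and put $m=[-A(z,0)/C(z,0)]^{1/2}>0$. Then $A=-C(z,0)(mc-s)(mc+s)$. Since $A$ is bounded and $mc+s$ grows exponentially, $mc-s$ decays exponentially. Thus $m$ is the Weyl function of $-\partial_\tau^2-\mathcal M^2$ on the half-line with the Neumann condition:

$$m(z)=\int\frac{d\rho(x)}{x-z}.$$

At $g=0$ it is $m_0$, with spectral measure $\rho_0$.

### 2. The spectral measure

Write $A(z,0)=(1-h/z)(1+\alpha_1)$ and $C(z,0)=(z+\epsilon+h)(1+\alpha_2)$. Then

$$m=m_0\sqrt{(1+\alpha_1)/(1+\alpha_2)} .$$

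In the closed upper half-plane, at distance at least $\delta=\sqrt g$ from $e_0,e_1,e_2,\Lambda^2$, we have $\alpha_j=O(g/\delta)=O(\sqrt g)$. This has four consequences.

1. Below $e_0-\delta$ the function $m$ is real. On $\mathcal E_0$, away from the four points, $|m-m_0|\lesssim\sqrt g\,|m_0|$.
2. For large $x$, (A1) gives $m^{-2}=-(z+\epsilon+\eta_0^2)-\ddot A(z,0)/2A(z,0)$. Hence $m^{-2}-m_0^{-2}=O(g/x)$ and $m-m_0=O(gx^{-5/2})$.
3. On $J$, ${\rm Im}\,A(x+i0,0)=\pi g\sqrt x/4\Omega$ and ${\rm Im}\,C(x+i0,0)=\pi g\sqrt x\,\Omega/4$. The two classical factors have opposite signs there. So ${\rm Im}\,m=g|m_0|r\,[1+O(\sqrt g)]$.
4. At each of the four points $e$, $\rho([e-\delta,e+\delta])\le2\delta\,{\rm Im}\,m(e+i\delta)\lesssim g^{1/4}$. The same holds for $\rho_0$.

Together these give

$$\rho=\rho_0+[1+O(\sqrt g)]\,\nu+\varsigma,\qquad \int(1+|x|)\,d|\varsigma|\lesssim g^{1/4},\tag{A3}$$

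with $\varsigma$ supported within $\delta$ of $\mathcal E_0$.

### 3. Proof of Theorem 1

We use Gel'fand–Levitan theory in the following form [7]. Consider two half-line problems $\ddot c+(z+W)c=0$ and $\ddot{\tilde c}+(z+\tilde W)\tilde c=0$. The potentials are continuous and real, and the solutions have initial value one and fixed real initial slopes. Let $\rho,\tilde\rho$ be the spectral measures, and put

$$F(t,t')=\int c(x,t)\,c(x,t')\,d(\tilde\rho-\rho).$$

Then

$$\tilde c(t)=c(t)+\int_0^t\mathsf K(t,t')\,c(t')\,dt',\qquad \tilde W=W-2\frac{d}{dt}\mathsf K(t,t),$$

where $\mathsf K$ is the unique solution of

$$\mathsf K(t,t')+F(t,t')+\int_0^t\mathsf K(t,t'')F(t'',t')\,dt''=0\qquad(t'\le t).\tag{A4}$$

Also $(1+\mathsf K)(1+F)(1+\mathsf K)^*=1$ on every $L^2(0,T)$. Finally, adding a finite positive measure of compact support to a spectral measure gives another spectral measure.

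For the pair $\rho_0$ and $\rho_1=\rho_0+\nu$, the solution of (A4) is $\mathsf K=-\int c_1(x,t)c_0(x,t')\,d\nu$. Since $\partial_\tau\ln\det(1+\mathcal K)=\int c_0c_1\,d\nu$, the new problem is exactly (2.6). It remains to compare $\rho_1$ with $\rho$. Let $1\le T\le g^{-1/20}$.

*Bounds on the modes.* For $x$ above a large fixed $x_1$, (A2) gives $c^2\lesssim1$ and $\dot c^2\lesssim x$, and likewise for $c_0$.

For $e_0-\delta\le x\le x_1$ and $t\le T$, Floquet theory gives $|c_0|\lesssim Te^{\kappa T}$. Here $\kappa$ is the real part of the Floquet exponent. On the support of $\varsigma$ we have $\kappa\lesssim g^{1/4}$, so $e^{\kappa T}\lesssim1$.

By (A3), the operator $F$ for the pair $\rho_0,\rho$ is bounded below by $-O(g^{1/4}T^3)\ge-\frac12$. Hence $\|1+\mathsf K\|^2\le2$, and $\|c\|^2\le2\|c_0\|^2$ in $L^2(0,T)$. Because $\mathcal M^2$ is bounded, it follows that

$$c^2+\dot c^2\lesssim T^3e^{2\kappa T}\qquad(t\le T,\ e_0-\delta\le x\le x_1).\tag{A5}$$

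Choose a fixed $z$ with $z+\mathcal M^2\le-1$. The diagonal Green function $\int c(x,t)^2d\rho/(x-z)$ is then at most one. Using also $\dot c^2(t)\lesssim\int_t^{t+1}c^2$, we get

$$\int_J(c^2+\dot c^2)\,d\nu\lesssim1 .\tag{A6}$$

*Comparison.* Now take $F$ for the pair $\rho,\rho_1$. By (A3), (A5) and (A6), $F$ and its first derivatives are bounded on $[0,T]^2$ by $\Delta\lesssim g^{1/4}T^3$.

Since $\Delta T\to0$, iteration of (A4) and of its first derivatives bounds $\mathsf K$ and its first derivatives by $O(\Delta)$. Thus $\mathcal M^2-\mathcal M_1^2=O(\Delta)$. Since $\eta=\eta_0c(0,\tau)$ is bounded, $\eta-\eta_0c_1(0,\tau)=O(\Delta T)$. This proves the first statement.

For $T=SL$, choose the fixed subinterval so that $2\kappa S\le\frac14$ outside it. As $\nu(J)\lesssim g^{3/4}$, Eq. (A5) shows that the discarded part adds only $O(g^{1/2}T^3)$ to $\Delta$. ∎

### 4. From the mass to the modes

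**Lemma.** *Along a sequence $g\to0$, $\tau\to\infty$, suppose that $\mathcal M^2(\tau+t)\to W(t)$ locally uniformly on $\mathbb R$. For large negative $z$, let $P(z,t)>0$ be the first component of a bounded solution of (A1) with potential $W$ and invariant $-y^2$, where $y>0$. Then $A(z,\tau+t)\to-y_0P/(zy)$.*

*Proof.* By compactness, subsequences of $A$ converge to bounded solutions of (A1) on $\mathbb R$ with potential $W$ and invariant $-y_0^2/z^2$. When $z+W\le-1$, the mode equation has a solution $\phi$ decaying at $-\infty$ and a solution $\psi$ decaying at $+\infty$. Among the combinations of $\phi^2,\phi\psi,\psi^2$, only multiples of $\phi\psi$ are bounded. So the limit is a multiple of $P$. The invariant and the sign $A>0$ fix the multiple. ∎

The function $2(A-Z)$ is the Stieltjes transform, in $q^2$, of the measure $\eta^2\delta_0+gq^2|\varphi_q|^2dq$. The lemma therefore gives the weak limit of this measure.

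## Appendix B: The pulses

We use a fixed interval $J$ with $x_*$ in its interior. Let $U$ be the growing Floquet solution with $U(0)=1$, so that $c_0=\frac12[U(\tau)+U(-\tau)]$. Replace $\mathcal K$ by

$$\mathcal K'=\frac14\int_{-\infty}^\tau U\otimes U\,dt .$$

In the range of Theorem 2, both operators and their first two derivatives have trace norms $O(L^n)$. The corresponding differences have trace norms $O(ge^{B\tau/2})=O(g^{1/3})$. Both operators are positive, so $(1+\mathcal K)^{-1}$ and $(1+\mathcal K')^{-1}$ have norm at most one. The replacement therefore changes $\partial_\tau^2\ln\det$ by $O(g^{1/4})$.

The Lamé solution [2] is $U=\xi_v(\tau)/\xi_v(0)$, where

$$\xi_v=e^{\kappa\tau}\frac{\vartheta_1(v-u)}{\vartheta_4(v)\,\vartheta_4(u)} .$$

We have $|h-x|=\vartheta_1'(0)^2\xi_v(0)^2/4\omega^2$ and $|dx|=4\omega|y_0|\,dv$. Hence

$$\tfrac14\,w\,U^2\,|dx|=\frac{r\,\vartheta_1'(0)^2}{4\pi\omega}\,\xi_v^2\,dv .$$

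The addition formula for $\vartheta_4'/\vartheta_4$ gives

$$\int_{-\infty}^\tau\xi_v\xi_{v'}\,dt=\frac{2\omega}{\vartheta_1'(0)}\,e^{(\kappa+\kappa')\tau}\,\frac{\vartheta_4(u-v-v')}{\vartheta_1(v+v')\,\vartheta_4(u)} .$$

Frobenius' determinant formula [13] evaluates the minors of this kernel. It gives $\det(1+\mathcal K')=\sum_jD_j$, with $D_0=1$ and

$$D_j=\frac1{j!}\int\prod_{i=1}^j\frac{g\,r_i\,\vartheta_1'(0)\,e^{2\kappa_i\tau}\,dv_i}{2\pi}\;\frac{\prod_{i<l}\vartheta_1(v_i-v_l)^2}{\prod_{i,l}\vartheta_1(v_i+v_l)}\;\frac{\vartheta_4(u-2\sum_iv_i)}{\vartheta_4(u)} .\tag{B1}$$

The integrand is nonnegative, so $|\partial_\tau^pD_j|\lesssim j^pD_j$ for $p=1,2$.

Near its maximum, $2\kappa=B-8\omega^2|y_0(x_*)|(v-v_*)^2+\dots$ We apply Laplace's method with

$$\frac1{j!}\int\prod_{i<l}(t_i-t_l)^2\,e^{-\sum_i t_i^2/2}\,d^jt=(2\pi)^{j/2}\prod_{i<j}i! .$$

For fixed $j$ and large $\tau$ this yields

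$$D_j=\Big(\frac{g\,r(x_*)\,e^{B\tau}}{\sqrt{2\pi}}\Big)^j\Big(\frac\chi\tau\Big)^{j^2/2}\Big(\prod_{i<j}i!\Big)\,\frac{\vartheta_4(u-2jv_*)}{\vartheta_4(u)}\,\big[1+O(\tau^{-1})\big].\tag{B2}$$

The same method applies to the first two derivatives of (B1).

For $\tau\le\tau_1-(\ln L)/B$ we have ${\rm tr}\,\mathcal K'=O(1/L)$, and both sides of (3.2) are $\mathcal M_{\rm cl}^2+O(1/L)$.

At later times $\tau=L/B+O(\ln L)$. By (3.1) and (B2), $\vartheta_4(u)D_j$ is then the $j$th term in (3.2), up to a relative error $O(\ln L/L)$.

The $D_j$ are the elementary symmetric functions of the eigenvalues of a positive operator. By Newton's inequalities, $D_{j+1}/D_j$ decreases with $j$. Moreover $D_{n+1}/D_n\lesssim e^{B(\tau-\tau_{n+1})}\lesssim L^{-1/2}$. The tail $j>n$ and its derivatives are therefore $O(L^{-1/2}D_n)$. With (2.3), this proves (3.2).

Midway between $\tau_n$ and $\tau_{n+1}$ the term $j=n$ dominates, so the mass is the shifted classical one. Apply the lemma with $y=y_0$ and $P=\frac12\eta_{\rm cl}^2-z$, shifted in the same way. The limiting measure is $\eta_{\rm cl}^2\delta_0$.

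Modes with small $q$ cannot contribute to this atom. Their classical transfer matrix over a fixed large number of periods has growth rate below $B/8$. This bound persists, with $B/4$, under an $o(1)$ change of the mass. Up to the time $\tau_1-(\ln L)/B$ these modes thus grow by at most $O(g^{-1/4})$, and in the remaining time $O(\ln L)$ by at most a power of $L$. So $g|\varphi_q|^2\to0$ uniformly near $q=0$, and the atom is the limit of $\eta^2$. ∎

## Appendix C: The two-band solution

### 1. The band edges

Call the integrals in (3.3) $I_1$ and $I_2$. The first increases in both $a$ and $b$, and the second decreases in both. By (2.4), both equal $B$ at $a=b=x_*$.

Hence $I_1=I_2$ with $a<b$ forces $a<x_*<b$. For each $a\in(e_1,x_*)$ there is a unique solution $b(a)$, and it decreases with $a$.

Differentiation under the integrals gives $\partial_aI_1>\partial_bI_1>0$ and $|\partial_bI_2|>|\partial_aI_2|$. Along the curve $b(a)$,

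$$\frac{dI_1}{da}=\frac{\partial_aI_1\,|\partial_bI_2|-\partial_bI_1\,|\partial_aI_2|}{\partial_bI_1+|\partial_bI_2|}>0 .$$

So $I_1$ runs once from $0$ to $B$ as $a$ runs from $e_1$ to $x_*$. This proves the claims made after (3.3).

Let $a,b$ correspond to the time $\tau'$, and put $\mathcal E=\mathcal E_0\cup[a,b]$. Define

$$\mathcal U(z)=-\tau'\,{\rm Re}\int_{e_0}^z\frac{(x-a)(x-b)}{y(x)}\,dx .$$

On the upper side of the real axis, the phase of $y$ is $-i,-1,i,1,-i$ on the five successive intervals to the right of $e_0$. Together with (3.3), this gives the following properties.

- $\mathcal U$ is harmonic off $\mathcal E$ and equals $2\tau'\,{\rm Re}\sqrt{-z}+O(L)$ at infinity.
- $\mathcal U=0$ on $\mathcal E_0$ and $\mathcal U=L$ on $[a,b]$. Hence $\mathcal U>0$ off $\mathcal E$.
- $\mathcal U<L$ on $(e_1,a)\cup(b,e_2)$.
- $\mathcal U>L$ just above and below $(a,b)$.

### 2. A Riemann–Hilbert problem

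Take a fixed $J$ with $[a,b]$ in its interior. Let $s_0$ be the solution $s$ at $g=0$, and define

$$\phi_0=\tfrac12\Big(c_0+\frac{s_0}{m_0}\Big),\qquad \psi_0=m_0c_0-s_0,\qquad \Psi_0=\begin{pmatrix}\phi_0&\psi_0\\ \dot\phi_0&\dot\psi_0\end{pmatrix},\qquad \mathsf T(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$

Introduce the row vectors

$$X(z)=(1,0)+\int\frac{c_1(x,\tau)\,\big(\dot c_0(x,\tau),\,-c_0(x,\tau)\big)}{x-z}\,d\nu(x),\qquad Y=X\,\Psi_0\,\mathsf T(1/2m_0).$$

Because $\mathcal K(z,x)=[c_0(z)\dot c_0(x)-\dot c_0(z)c_0(x)]/(z-x)$, the first component of $Y$ is $c_1(z,\tau)$.

Put $\varpi=2m_{0+}$ on $\mathcal E_0$ and $\varpi=2\pi igw$ on $J$. Subscripts $\pm$ denote boundary values from above and below. Using $\dot c_0\psi_0-c_0\dot\psi_0=1$, we find

$$Y_+=Y_-\begin{pmatrix}1&\varpi\\0&1\end{pmatrix}\ \text{ on }J,\qquad \Psi_{0+}=\Psi_{0-}\begin{pmatrix}0&\varpi\\-1/\varpi&0\end{pmatrix}\ \text{ on }\mathcal E_0 .\tag{C1}$$

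### 3. The outer approximation

The construction follows the one used for orthogonal polynomials on several intervals [14]. Let

$$P=(z-\mu_1)(z-\mu_2),\qquad Q=\dot P/2,\qquad G=\frac P{2y},$$

with the time derivative taken from (3.8). Then $Q(\mu_j)=\pm y(\mu_j)$, so $P_1=(Q^2-y^2)/P$ is a cubic polynomial. All these polynomials have bounded coefficients.

We may assume that neither $\mu_j$ is at an end of its interval. The excluded times are isolated, and our estimates are uniform, so they extend to those times by continuity. Define

$$\Xi(z)=y(z)\,\mathcal L\Big[\frac1{x-z}\Big],\qquad f^2=\frac{G\,e^{\Xi}}{2m_0}.$$

The Plemelj formulas give the following facts.

- Each passage of the integration path $\mu_j(\theta)$ over a point contributes $\pm2\pi i$ to the jump of $\Xi$ there. So $e^\Xi$ is meromorphic off $\mathcal E$.
- At $\mu_j$, $e^\Xi$ has a simple zero if $Q(\mu_j)=y(\mu_j)$, and a simple pole otherwise. It has no other zeros or poles, and $\Xi$ is bounded at the five branch points.
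- On $(e_1,a)$ and $(b,e_2)$, $e^\Xi$ is negative exactly between $\mu_j$ and the starting point $\mu_j(\pi u_0)$. The same is true of $G/m_0$. Hence $f^2\ge0$ there.
- $|e^\Xi|=1$ on $\mathcal E_0$, and $|e^\Xi|=1/(gr)$ on $(a,b)$.

By (3.4), also $\Xi=2\tau\sqrt{-z}+O(|z|^{-1/2})$ at infinity.

Choose $f>0$ on $(-\infty,e_0)$ and continue it to the upper half-plane. It is real on $(e_1,a)$ and $(b,e_2)$, so by reflection it is single-valued off $\mathcal E$. On $\mathcal E$ it satisfies $f_+f_-=G_+/\varpi$. The matrix

$$\mathsf N=\begin{pmatrix}f&G/f\\[2pt] \dfrac{Q+y}{P}\,f&\dfrac{Q-y}{P}\,\dfrac Gf\end{pmatrix}$$

is therefore analytic off $\mathcal E$, since the poles at $\mu_j$ cancel. It has determinant $-1$, and it has the off-diagonal jump of (C1) on all of $\mathcal E$.

On bounded sets away from the five branch points,

$$\mathsf N_{j1}=O(e^{\mathcal U/2}),\qquad \mathsf N_{j2}=O(e^{-\mathcal U/2}),\tag{C2}$$

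uniformly in $g$. To prove this, put $\beta=\sqrt{e_2-z}$ and consider

$$|y\,\mathsf N_{j1}|\,e^{-\mathcal U/2}\,|1+\beta|^{-p}\,e^{-T_0{\rm Re}\,\beta},$$

with $p$ a large constant and $T_0\ge|\tau-\tau'|$. This function is subharmonic off $\mathcal E$, is bounded near the branch points and vanishes at infinity.

On $\mathcal E$, $|\mathsf N_{11}|^2=|P/2y\varpi|$ and $|\mathsf N_{21}|^2=|P_1/2y\varpi|$. Since $e^{-\mathcal U}=g$ on $[a,b]$, the boundary values are bounded independently of $g$. The maximum principle gives the first estimate. The second follows in the same way, with $e^{\mathcal U/2}$ in place of $e^{-\mathcal U/2}$ and $\varpi$ in place of $1/\varpi$.

Next consider $\Psi_0\mathsf N^{-1}$. It has no jump on $\mathcal E_0$. At each $e_i$, both $\Psi_0m_0^{\sigma_3/2}$ and $\mathsf Nm_0^{\sigma_3/2}$ are $O(|z-e_i|^{-1/4})$, so the singularity is removable.

The classical solutions satisfy

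$$\frac{\dot\phi_0}{\phi_0}=\frac{\eta_{\rm cl}\dot\eta_{\rm cl}+2y_0}{\eta_{\rm cl}^2-2z},$$

and the same equation holds for $\psi_0$ with $y_0\to-y_0$. Thus, with $\beta=\sqrt{-z}$ now, both $\Psi_0$ and $\mathsf N$ behave at infinity as

$$\begin{pmatrix}1&0\\0&\beta\end{pmatrix}\left[\begin{pmatrix}1&1\\1&-1\end{pmatrix}+O(1/\beta)\right]\begin{pmatrix}e^{\beta\tau}/2&0\\0&e^{-\beta\tau}/\beta\end{pmatrix}.$$

It follows that $X\Psi_0\mathsf N^{-1}\to(1,0)$ as $z\to\infty$.

### 4. The error

Draw a loop $\Gamma$ around $J$ that avoids $\mathcal E_0$. Inside it draw small discs about $a$ and $b$, and a thin lens about $(a,b)$ on whose lips $\mathcal U>L$. Outside the discs define

$$\Pi=\begin{cases}\mathsf N\,\mathsf T(1/2m_0)&\text{outside }\Gamma,\\ \mathsf N\,\mathsf T(\pm1/\varpi)&\text{in the upper and lower halves of the lens},\\ \mathsf N&\text{elsewhere inside }\Gamma.\end{cases}$$

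Here $\varpi=2\pi igw$ is continued analytically. On $(a,b)$, $\Pi$ has the same jump as $Y$.

In the discs we use the standard Airy matrix $\mathsf A(\zeta)$ [9]. It is unimodular, locally bounded and analytic off $\mathbb R$, with jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\mathbb R$. For large $\zeta$,

$$\mathsf A=\zeta^{-\sigma_3/4}\,\mathsf M\,\big[1+O(\zeta^{-3/2})\big]\,e^{-\frac23\zeta^{3/2}\sigma_3}\,\mathsf S,\qquad \mathsf M=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},$$

where $\mathsf S=1$ for $|\arg\zeta|<2\pi/3$ and $\mathsf S=\mathsf T(\pm1)$ for $2\pi/3<\pm\arg\zeta<\pi$.

Near $b$, define a conformal coordinate by

$$\tfrac43\zeta^{3/2}=\tau'\int_b^z\frac{(x-a)(x-b)}{y}\,dx .$$

Then $\mathcal U=L-\frac43{\rm Re}\,\zeta^{3/2}$. Let the lips meet the circle at $\arg\zeta=\pm2\pi/3$, and set

$$\mathsf H=\mathsf N\,\varpi^{\sigma_3/2}e^{\frac23\zeta^{3/2}\sigma_3},\qquad \Pi=\mathsf H\,\mathsf M^{-1}\zeta^{\sigma_3/4}\,\mathsf A(\zeta)\,\varpi^{-\sigma_3/2}.$$

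The matrices $\mathsf H$ and $\zeta^{-\sigma_3/4}\mathsf M$ have the same jump and at most fourth-root singularities. So the factor in front of $\mathsf A$ is analytic in the disc, and $\Pi$ has the jump of $Y$ there. By (C2), $\mathsf H^{\pm1}$ is bounded on the circle, where $|\zeta|^{3/2}$ is of order $L$.

Near $a$ we integrate from $a$ instead. The map $\zeta$ then exchanges the half-planes, so we replace $\varpi$ by $-\varpi$.

The row vector $\mathcal R=Y\Pi^{-1}$ tends to $(1,0)$ at infinity. Its only jumps lie on the contours in the table, and their sizes follow from (C2).

| Contour | Jump matrix minus identity |
|---|---|
| $\Gamma$ | $O(e^{-\mathcal U})$ |
| lips of the lens | $O(e^{L-\mathcal U})$ |
| $J\setminus[a,b]$, outside the discs | $O(e^{\mathcal U-L})$ |
| the two circles | $O(1/L)$ |

By Appendix C.1, the first three are exponentially small in $L$. The contours are bounded and vary smoothly with $\tau'/L$ in a compact interval. Their Cauchy operators are therefore uniformly bounded on $L^2$. The small-norm estimate [9] gives

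$$\mathcal R=(1,0)+O(1/L)\tag{C3}$$

at any fixed distance from the contours.

### 5. Proof of Theorem 3

Outside $\Gamma$, put $(\phi_1,\psi_1)=X\Psi_0=\mathcal R\,\mathsf N$ and $A_1=-2y_0\phi_1\psi_1/z$. We evaluate $A_1$ in two ways.

From $X\Psi_0$ and (A2) at $g=0$,

$$A_1=A_{\rm cl}X_1^2+\dot A_{\rm cl}X_1X_2+C_{\rm cl}X_2^2 .$$

Its residue at $z=0$ is

$$-\tfrac12\big(\eta_{\rm cl}X_1+\dot\eta_{\rm cl}X_2\big)^2=-\tfrac12\eta_0^2\,c_1(0,\tau)^2 .$$

For the expansion at infinity, let $p_0=\int c_0c_1\,d\nu$ and $p_1=\int\dot c_0c_1\,d\nu$. Since $\dot{\mathcal K}=c_0\otimes c_0$, we have $\partial_\tau^2\ln\det(1+\mathcal K)=2p_1-p_0^2$. Hence

$$A_1=1-\frac{\frac12\eta_{\rm cl}^2+2p_1-p_0^2}{z}+O(z^{-2})=1-\frac{\mathcal M_1^2-\epsilon}{2z}+O(z^{-2}).$$

From $\mathcal R\,\mathsf N$, on the other hand,

$$A_1=\frac{P\,\mathcal R_1^2+2Q\,\mathcal R_1\mathcal R_2+P_1\mathcal R_2^2}{z\sqrt{(z-a)(z-b)}},$$

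where the root behaves as $z$ at infinity. By (C3), the numerator is $P+O(1/L)$ on a fixed large circle and on a fixed small circle about $0$. Integration over the two circles gives

$$\mathcal M_1^2=\epsilon+2(\mu_1+\mu_2)-a-b+O(1/L),\qquad \eta_0^2\,c_1(0,\tau)^2=\frac{2\mu_1\mu_2}{\sqrt{ab}}+O(1/L).$$

Theorem 1 and the identity $e_0+e_1+e_2=-\epsilon$ now yield (3.5) and (3.6).

It remains to prove (3.7). From any sequence $g\to0$, extract a subsequence along which $\tau/L$ and $\theta_j\bmod\pi$ converge. By (3.5) with $a,b$ frozen, $\mathcal M^2(\tau+t)$ converges locally uniformly to a two-gap potential.

For this potential, $P$ solves (A1) with invariant $-y^2$. This is the classical relation between Dubrovin's equations and the trace formula [8]. The lemma of Appendix A.4 then gives

$$A\to\frac{(z-\mu_1)(z-\mu_2)}{z\sqrt{(z-a)(z-b)}} .$$

The pole at $z=0$ is accounted for by (3.6). The discontinuity across $(a,b)$ is (3.7), because ${\rm Im}\,A(q^2+i0)=\pi gq|\varphi_q|^2/4$. As the sequence was arbitrary, the convergence is uniform. ∎
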